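\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
    {\renewcommand\theinnercustomthm{#1}\innercustomthm}
    {\endinnercustomthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Red}{\operatorname{Red}}
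\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Halmos' eighth problem in finite factors]{Halmos' eighth problem in type $\II_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Reducible operator, hyperfinite factor, property $\Gamma$, McDuff factor, spectral gap, linear group}
\subjclass[2020]{Primary 46L10; Secondary 47C15, 47A58}

\begin{abstract}
Halmos' eighth problem asks whether every operator is a norm limit of reducible ones. Among separable factors, the case that remained open is that of type $\II_1$ factors with property $\Gamma$. We prove that the answer is affirmative in the hyperfinite type $\II_1$ factor and in every McDuff factor. In fact, an operator is a norm limit of reducible operators as soon as its relative commutant in the ultrapower is noncommutative. We also prove that property $\Gamma$ is not sufficient. In every separable type $\II_1$ factor, the reducible operators are either dense or nowhere dense. As an application, we solve the problem for the factors of all countable ICC linear groups, where density turns out to be equivalent to the McDuff property.
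\end{abstract}

\maketitle

\section{Introduction}

\subsection{Reducible operators and Halmos' eighth problem}

On a separable Hilbert space, a generic operator has no nontrivial reducing subspace. Having proved this in \cite{Halmos-68}, Halmos asked in the eighth problem of \cite{Halmos-70} whether, in infinite dimensions, the reducible operators are nevertheless dense in the operator norm. Voiculescu \cite{Voiculescu-76} deduced from his noncommutative Weyl--von Neumann theorem that they are.

These questions make sense in any factor $\M$. Call an operator in $\M$ \emph{reducible} if some projection of $\M$ other than $0$ and $I$ commutes with it, and write $\Red(\M)$ for the set of such operators. We call $\M$ \emph{separable} if its predual is separable. Fang, Shi, and Wen \cite{FSW} showed that irreducible operators are generic in every separable factor. Recently, Ma, Shi, Yang, and Yang \cite{MSYY} determined, for several classes of operators in factors, when reducibility persists along an entire similarity orbit. The present paper takes up the approximation problem that stands at the origin of their subject.

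For a matrix algebra, $\Red(\M)$ is closed and nowhere dense. Hadwin, Ma, and Shen \cite{HMS} proved that $\Red(\M)$ is norm dense in every separable properly infinite factor. Shen and Shi \cite{SS} proved that it is nowhere dense in type $\II_1$ factors without property $\Gamma$. What is left of Halmos' problem is the following.

\begin{question}\label{ques Halmos}
Is $\Red(\M)$ norm dense when $\M$ is the hyperfinite type $\II_1$ factor $\R$? Is it norm dense in every separable type $\II_1$ factor with property $\Gamma$?
\end{question}

The closest earlier result on $\R$ that we know of is due to Fang, Jiang, Ma, and Shi \cite[Section 3.2]{FJMS}. They proved that if $u,v$ are irrational rotation generators of $\R$, then each operator in $C^*(u,W^*(v))$ is a norm limit of reducible operators. We show that the first part of Question \ref{ques Halmos} has a positive answer and the second part has a negative answer.

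\subsection{Central sequences and the operator norm}

From now on, $\M$ is a separable type $\II_1$ factor with trace $\tau$, and $\M^\omega$ is its tracial ultrapower. Property $\Gamma$ provides projections that almost commute with a given operator $T$ in the norm $\|X\|_2=\tau(X^*X)^{1/2}$. The commutators may still have large operator norm on a corner of small trace, and the problem is to remove this error. In $\R$ one cannot do so by approximating $T$ with matrices, since $\R$ is not even quasidiagonal \cite{Ozawa}. The uniqueness theorems of Hua and White \cite{HW} do give operator norm estimates in type $\II_1$ factors, but they require nuclearity and the universal coefficient theorem, and we have no such information about $C^*(T)$.

Our approach rests on the difference between noncommutative and commutative relative commutants. Copies of $M_2(\mathbb C)$ of maximal trace in a finite von Neumann algebra are unitarily conjugate. This uniqueness lets us move the error to smaller and smaller corners, at a summable cost in the operator norm. In an abelian algebra, distinct projections are at distance one, and a spectral gap turns this discreteness into an obstruction.

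\subsection{Main results}

The first theorem is a criterion for a single operator.

\begin{customthm}{\ref{thm dense}}
Let $T\in\M$. If $W^*(T)'\cap\M^\omega$ is noncommutative, then $T$ is a norm limit of reducible operators in $\M$. In particular, the reducible operators are norm dense in $\R$ and in every separable McDuff factor.
\end{customthm}

The next theorem shows that only two behaviors are possible, and that the distinction is already visible on nilpotent operators of order $3$.

\begin{customthm}{\ref{thm dichotomy}}
The following conditions on $\M$ are equivalent:
\begin{enumerate}
\item[$(1)$] $\Red(\M)$ is norm dense in $\M$;
\item[$(2)$] the norm closure of $\Red(\M)$ has an interior point;
\item[$(3)$] every $T\in\M$ with $T^3=0$ is a norm limit of reducible operators;
\item[$(4)$] for all $X_1,\ldots,X_m\in\M$ and $\varepsilon>0$, there is a projection $P\ne0,I$ in $\M$ with $\|PX_j-X_jP\|<\varepsilon$ for $1\leqslant j\leqslant m$.
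\end{enumerate}
These conditions are invariant under amplification.
\end{customthm}

Our obstruction is phrased in terms of \emph{gap commutants}, that is, relative commutants of finite sets with spectral gap (Definition \ref{def gap}). By Connes' theorem \cite[Theorem 2.1]{Connes-76}, $\mathbb CI$ is a gap commutant exactly when $\M$ does not have property $\Gamma$. The setting of \cite{SS} is therefore the case $\Q=\mathbb CI$ below.

\begin{customthm}{\ref{thm obstruction}}
Suppose that $\M$ contains a gap commutant $\Q$ of type $\mathrm I$ whose normalizer acts ergodically on the center of $\Q$. Then $\Red(\M)$ is nowhere dense in $\M$.
\end{customthm}

When $\Q$ is diffuse, this hypothesis is compatible with property $\Gamma$.

\begin{customthm}{\ref{thm Gamma}}
Let $G=\mathbb Z^2\rtimes\mathbb F_2$, where one free generator acts by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and the other acts trivially. Then $L(G)$ is a type $\II_1$ factor with property $\Gamma$ in which the reducible operators are nowhere dense.
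\end{customthm}

For factors of linear groups, one of Theorems \ref{thm dense} and \ref{thm obstruction} always applies. We write $C_G(N)$ for the centralizer of $N$ in $G$.

\begin{customthm}{\ref{thm linear}}
Let $G$ be a countably infinite ICC group that is linear over some field. The following conditions are equivalent:
\begin{enumerate}
\item[$(1)$] the reducible operators are norm dense in $L(G)$;
\item[$(2)$] $L(G)$ is a McDuff factor;
\item[$(3)$] $G$ has a normal subgroup $N$ such that $N$ is not virtually abelian and $G/C_G(N)$ is amenable.
\end{enumerate}
If they fail, the reducible operators are nowhere dense in $L(G)$.
\end{customthm}

For arbitrary $\M$, we show in Theorem \ref{thm repeated} that the McDuff property is equivalent to the density of operators with a repeated direct summand. We have not been able to decide whether the density of all reducible operators is a strictly weaker condition.

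\begin{problem}
Is there a separable type $\II_1$ factor that is not McDuff and in which the reducible operators are norm dense?
\end{problem}

Section \ref{sec pre} collects background and a distance formula. The approximation theorem is proved in Section \ref{sec dense} and the dichotomy in Section \ref{sec dichotomy}. Section \ref{sec gap} contains the obstruction and the counterexample with property $\Gamma$. Repeated summands and linear groups are treated in Section \ref{sec application}.

\section{Preliminaries}\label{sec pre}

\subsection{Ultrapowers}

We write $[X,Y]=XY-YX$. The unital $C^*$-algebra and the von Neumann algebra generated by a set $\cS$ are denoted by $C^*(\cS)$ and $W^*(\cS)$. Distances refer to the operator norm.

Fix a free ultrafilter $\omega$ on $\mathbb N$, and let
\begin{equation*}
	\mathcal J=\Bigl\{(X_k)\in\ell^\infty(\M)\colon\lim_{k\to\omega}\|X_k\|_2=0\Bigr\},\qquad \M^\omega=\ell^\infty(\M)/\mathcal J.
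\end{equation*}
Then $\M^\omega$ is a type $\II_1$ factor, with trace $\tau_\omega$, that contains $\M$ as the constant sequences. Every finite system of matrix units in $\M^\omega$ lifts to a sequence of systems of matrix units in $\M$.

The factor $\M$ has \emph{property $\Gamma$} if $\M'\cap\M^\omega\ne\mathbb CI$. In this case, by a theorem of Dixmier \cite{Dixmier}, for every $n$ there are partitions of $I$ into $n$ projections of trace $1/n$ whose commutators with a prescribed finite set are arbitrarily small in $\|\cdot\|_2$. The factor $\M$ is \emph{McDuff} if $\M\cong\M\mathbin{\bar\otimes}\R$. By \cite{McDuff}, this holds exactly when $\M'\cap\M^\omega$ is noncommutative, and then $\M'\cap\M^\omega$ contains a unital copy of $M_n(\mathbb C)$ for every $n$.

We will use the following result.

\begin{theorem}[Shen and Shi \cite{SS}]\label{thm SS}
If $\M$ does not have property $\Gamma$, then $\Red(\M)$ is nowhere dense in $\M$.
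\end{theorem}

\subsection{The distance to the reducible operators}

For a nonempty finite set $\cS\subseteq\M$, put
\begin{equation*}
	\delta(\cS)=\inf_{P}\max_{X\in\cS}\|[P,X]\|,
\end{equation*}
where $P$ runs over the projections of $\M$ other than $0$ and $I$.

\begin{definition}
A finite set $\cS$ is \emph{uniformly irreducible} in $\M$ if $\delta(\cS)>0$. An operator $T$ is uniformly irreducible if $\{T\}$ is.
\end{definition}

For bounded sequences in $\M$, we write $X_k\approx Y_k$ if $\|X_k-Y_k\|\to0$. We say that $(Y_k)$ \emph{asymptotically commutes} with $\cS$ if $[Y_k,X]\approx0$ for every $X\in\cS$. Thus $\cS$ is uniformly irreducible if and only if every sequence of projections that asymptotically commutes with $\cS$ eventually lies in $\{0,I\}$.

The following elementary facts about a bounded sequence $(H_k)$ of self-adjoint operators will be used without comment. If $(H_k)$ asymptotically commutes with $\cS$, then it asymptotically commutes with $C^*(\cS)$. If $H_k^2\approx H_k$, then $H_k\approx\chi_{(1/2,\infty)}(H_k)$. If $(H_k)$ asymptotically commutes with a system of matrix units $\{E_{ij}\}$ satisfying $\sum_iE_{ii}=I$, then $H_k\approx\sum_iE_{i1}H_kE_{1i}$, and the latter operator commutes with every $E_{ij}$.

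\begin{lemma}\label{lem distance}
Let $T\in\M$ and let $\cS\subseteq\M$ be finite.
\begin{enumerate}
\item[$(1)$] $\dist(T,\Red(\M))=\delta(\{T\})$.
\item[$(2)$] If $\dist(X,C^*(T))<\delta(\cS)$ for every $X\in\cS$, then $T$ is uniformly irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
For a projection $P$ and an operator $X$, we have
\begin{equation*}
	\|[P,X]\|=\max\{\|PXP^\perp\|,\|P^\perp XP\|\}=\|X-PXP-P^\perp XP^\perp\|.
\end{equation*}
In particular, $\|[P,X]\|\leqslant\|X\|$. If $S$ commutes with $P$, it follows that $\|[P,T]\|\leqslant\|T-S\|$, with equality for $S=PTP+P^\perp TP^\perp$. This gives $(1)$.

If nontrivial projections $P_k$ asymptotically commute with $T$, then
\begin{equation*}
	\limsup_{k\to\infty}\|[P_k,X]\|\leqslant\dist(X,C^*(T))\qquad(X\in\cS).
\end{equation*}
Under the hypothesis of $(2)$, this contradicts the definition of $\delta(\cS)$.
\end{proof}

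\section{Approximation by reducible operators}\label{sec dense}

In this section, $\cS$ is a finite subset of $\M$ that is closed under adjoints. Then $\cS'\cap\M^\omega$ is a finite von Neumann algebra.

The first lemma is a form of the central surjectivity of Sato \cite{Sato} and of Kirchberg and R\o rdam \cite{KR}. We include the short proof.

\begin{lemma}\label{lem lift}
Let $V$ be a unitary operator in $\cS'\cap\M^\omega$ and $\varepsilon>0$. Then $V$ is represented by a sequence of unitary operators $W_k\in\M$ such that $\|[W_k,X]\|\leqslant\varepsilon$ for all $k$ and all $X\in\cS$.
\end{lemma}

\begin{proof}
Write $V=\exp(iH)$ with $H$ self-adjoint in $\cS'\cap\M^\omega$, and let $K\in\ell^\infty(\M)$ be a self-adjoint lift of $H$. Then $[K,X]\in\mathcal J$ for $X\in\cS$. By \cite{Arveson}, the ideal $\mathcal J$ has an approximate unit $(E_\lambda)$ of positive contractions that is quasicentral in $\ell^\infty(\M)$. Each $K_\lambda=(I-E_\lambda)K(I-E_\lambda)$ is a self-adjoint lift of $H$, and
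\begin{equation*}
	\|[K_\lambda,X]\|\leqslant2\|K\|\,\|[E_\lambda,X]\|+\|(I-E_\lambda)[K,X]\|\longrightarrow0\qquad(X\in\cS).
\end{equation*}
Since $\|[\exp(iK_\lambda),X]\|\leqslant\|[K_\lambda,X]\|$, we can take $(W_k)=\exp(iK_\lambda)$ for large $\lambda$.
\end{proof}

Fix $n\geqslant2$ and let $\{e_{ij}\}$ be the standard matrix units of $M_n(\mathbb C)$. Homomorphisms are not assumed to be unital. Define
\begin{equation*}
	t_n(\cS)=\sup\bigl\{\tau_\omega(\varphi(1))\colon\varphi\text{ is a $*$-homomorphism }M_n(\mathbb C)\to\cS'\cap\M^\omega\bigr\}.
\end{equation*}

\begin{definition}
Let $\eta>0$. A $*$-homomorphism $\varphi\colon M_n(\mathbb C)\to\M$ is \emph{$\eta$-extremal} if
\begin{equation*}
	\tau(\varphi(1))>t_n(\cS)-\eta\qquad\text{and}\qquad\|[\varphi(e_{ij}),X]\|_2<\eta
\end{equation*}
for all $i,j$ and all $X\in\cS$.
\end{definition}

Since matrix units lift from $\M^\omega$, such maps exist for every $\eta>0$. The next lemma says that any two of them are nearly conjugate in $\|\cdot\|_2$, by a unitary operator that hardly moves $\cS$ in the operator norm.

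\begin{lemma}\label{lem unique}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $\varphi$ and $\psi$ are $\eta$-extremal, then some unitary operator $W\in\M$ satisfies
\begin{equation}\label{equ W}
	\|[W,X]\|\leqslant\varepsilon\qquad\text{and}\qquad\|W\psi(e_{ij})W^*-\varphi(e_{ij})\|_2\leqslant\varepsilon
\end{equation}
for all $X\in\cS$ and all $i,j$.
\end{lemma}

\begin{proof}
Suppose not. Then for each $k$ there are $(1/k)$-extremal maps $\varphi_k$ and $\psi_k$ for which \eqref{equ W} has no solution. They define $*$-homomorphisms $\varphi,\psi$ from $M_n(\mathbb C)$ into $\N=\cS'\cap\M^\omega$, and
\begin{equation*}
	\tau_\omega(\varphi(1))=\tau_\omega(\psi(1))=t_n(\cS).
\end{equation*}
By the comparison theorem, there is a central projection $C$ of $\N$ such that
\begin{equation}\label{equ compare}
	C\varphi(e_{11})\precsim C\psi(e_{11})\qquad\text{and}\qquad C^\perp\psi(e_{11})\precsim C^\perp\varphi(e_{11})
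\end{equation}
in $\N$. The map $\rho=C\psi+C^\perp\varphi$ is also a $*$-homomorphism into $\N$. If the two sides of either relation in \eqref{equ compare} had different traces, we would get $\tau_\omega(\rho(1))>t_n(\cS)$. Since $\tau_\omega$ is faithful, both relations are therefore equivalences.

Choose $V_0\in\N$ with $V_0^*V_0=\psi(e_{11})$ and $V_0V_0^*=\varphi(e_{11})$. The partial isometry $\sum_i\varphi(e_{i1})V_0\psi(e_{1i})$ has initial projection $\psi(1)$ and final projection $\varphi(1)$. As $\N$ is finite, it extends to a unitary operator $V\in\N$, and $V\psi(e_{ij})V^*=\varphi(e_{ij})$. Lift $V$ to a sequence $(W_k)$ by Lemma \ref{lem lift}. Then
\begin{equation*}
	\lim_{k\to\omega}\|W_k\psi_k(e_{ij})W_k^*-\varphi_k(e_{ij})\|_2=0.
\end{equation*}
Hence $W_k$ solves \eqref{equ W} for the pair $\varphi_k,\psi_k$ for some $k$, a contradiction.
\end{proof}

We now iterate Lemma \ref{lem unique}. The scheme is an intertwining argument of the kind familiar from the work of Connes \cite{Connes-75} and Elliott \cite{Elliott}. Here the matrix units converge in $\|\cdot\|_2$, while the total displacement of $\cS$ is controlled in the operator norm.

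\begin{proposition}\label{prop matrix}
For every $\varepsilon>0$, there is a $*$-homomorphism $\theta\colon M_n(\mathbb C)\to\M$ such that $\tau(\theta(1))\geqslant t_n(\cS)$ and
\begin{equation*}
	\dist\bigl(X,\theta(M_n(\mathbb C))'\cap\M\bigr)\leqslant\varepsilon\qquad\text{for every }X\in\cS.
\end{equation*}
\end{proposition}

\begin{proof}
For $k\geqslant1$, let $\eta_k$ be the number given by Lemma \ref{lem unique} for $2^{-k}\varepsilon$. We may assume that $\eta_k$ decreases to $0$. Choose an $\eta_k$-extremal map $\varphi_k$ for each $k$. Both $\varphi_k$ and $\varphi_{k+1}$ are $\eta_k$-extremal, so there is a unitary operator $W_k$ with
\begin{equation*}
	\|[W_k,X]\|\leqslant2^{-k}\varepsilon,\qquad\|W_k\varphi_{k+1}(e_{ij})W_k^*-\varphi_k(e_{ij})\|_2\leqslant2^{-k}\varepsilon
\end{equation*}
for all $X\in\cS$ and all $i,j$. Put $U_1=I$, $U_{k+1}=U_kW_k$, and $\theta_k=U_k\varphi_k(\cdot)U_k^*$. Then
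\begin{equation*}
	\|\theta_{k+1}(e_{ij})-\theta_k(e_{ij})\|_2\leqslant2^{-k}\varepsilon.
\end{equation*}
The unit ball of $\M$ is complete for $\|\cdot\|_2$, and the product and adjoint are continuous on it. Hence $\theta_k$ converges pointwise in $\|\cdot\|_2$ to a $*$-homomorphism $\theta$, and $\tau(\theta(1))=\lim_k\tau(\varphi_k(1))\geqslant t_n(\cS)$.

Fix $X\in\cS$ and let $X_k=U_kXU_k^*$. Since $\|X_{k+1}-X_k\|=\|[W_k,X]\|$, we have $\|X_k-X\|\leqslant\varepsilon$ for every $k$. Moreover, $[\theta_k(e_{ij}),X_k]=U_k[\varphi_k(e_{ij}),X]U_k^*$, and so
\begin{equation*}
	\|[\theta(e_{ij}),X_k]\|_2\leqslant\eta_k+2\|X\|\,\|\theta(e_{ij})-\theta_k(e_{ij})\|_2\longrightarrow0.
\end{equation*}
Let $Y$ be an ultraweak cluster point of $(X_k)$. Then $Y$ commutes with each $\theta(e_{ij})$. Closed balls are ultraweakly closed, so $\|Y-X\|\leqslant\varepsilon$.
\end{proof}

\begin{theorem}\label{thm dense}
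Let $T\in\M$. If $W^*(T)'\cap\M^\omega$ is noncommutative, then $T$ is a norm limit of reducible operators in $\M$. In particular, the reducible operators are norm dense in $\R$ and in every separable McDuff factor.
\end{theorem}

\begin{proof}
Let $\cS=\{T,T^*\}$. A noncommutative von Neumann algebra contains two nonzero orthogonal equivalent projections, so $t_2(\cS)>0$. Given $\varepsilon>0$, Proposition \ref{prop matrix} provides a nonzero $*$-homomorphism $\theta\colon M_2(\mathbb C)\to\M$ whose relative commutant is within distance $\varepsilon$ of $T$. Every operator in this relative commutant commutes with the nontrivial projection $\theta(e_{11})$. This proves the first assertion. If $\M$ is McDuff, then $W^*(T)'\cap\M^\omega$ contains the noncommutative algebra $\M'\cap\M^\omega$ for every $T$.
\end{proof}

\begin{corollary}
If $T\in\M$ and $W^*(T)$ is injective, then $T$ is a norm limit of reducible operators in $\M$.
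\end{corollary}

\begin{proof}
By \cite{Connes-76}, $W^*(T)$ is generated by an increasing sequence of finite-dimensional unital $*$-subalgebras $\mathcal B_k$. Each $\mathcal B_k'\cap\M$ is a finite direct sum of type $\II_1$ factors and so contains a unital copy of $M_2(\mathbb C)$. These copies define a copy of $M_2(\mathbb C)$ in $W^*(T)'\cap\M^\omega$.
\end{proof}

\begin{remark}
If $\M$ is McDuff, then $t_n(\cS)=1$ for all $n$, and Proposition \ref{prop matrix} gives a projection $P$ of trace $1/n$ with $\|[P,T]\|\leqslant\varepsilon$. The operator $K=PTP^\perp+P^\perp TP$ has norm at most $\varepsilon$, its range projection has trace at most $2/n$, and $T-K$ is reducible. Thus the perturbation can be made small in norm and in rank at the same time.
\end{remark}

\section{A dichotomy}\label{sec dichotomy}

The aim of this section is to pass from one uniformly irreducible finite set to a dense set of uniformly irreducible operators. We begin by encoding a finite set in a single operator. Counting nonzero matrix entries is a standard device in work on the generator problem; see \cite{GP,DSSW}. To obtain an operator norm estimate, we also store the part of the error that lives on a small corner, using one row and one column.

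\begin{lemma}\label{lem single}
Suppose that $\M$ has property $\Gamma$. For every finite set $\cS\subseteq\M$ and every $\varepsilon>0$, there is $T\in\M$ such that $\dist(X,C^*(T))\leqslant\varepsilon$ for all $X\in\cS$.
\end{lemma}

\begin{proof}
Let $m=|\cS|$ and choose $n$ with $(n-1)(n-2)/2\geqslant3mn$. By Dixmier's theorem, there are matrix units $\{E_{ij}\}_{i,j=1}^n$ with $\sum_jE_{jj}=I$ such that, for each $X\in\cS$, the operators
\begin{equation*}
	D_X=\sum_{j=1}^nE_{jj}XE_{jj}\qquad\text{and}\qquad Y_X=X-D_X
\end{equation*}
satisfy $\|Y_X\|_2^2\leqslant\varepsilon^2/n$. The projection $F_X=\chi_{(\varepsilon,\infty)}(|Y_X|)$ then has trace at most $1/n$. Choose a partial isometry $V_X$ with $V_X^*V_X=F_X$ and $V_XV_X^*\leqslant E_{11}$, and put $C_X=Y_XV_X^*$. Then
\begin{equation}\label{equ sparse}
	\|X-(D_X+C_XV_X)\|=\|Y_XF_X^\perp\|\leqslant\varepsilon.
\end{equation}

Call $E_{1i}ZE_{j1}\in E_{11}\M E_{11}$ the $(i,j)$ entry of $Z\in\M$. The operator $D_X$ is diagonal, $C_X$ is supported in the first column, and $V_X$ is supported in the first row. As $X$ runs over $\cS$, these operators have at most $3mn$ nonzero entries in total. List them as $A_{ij}$, where $1\leqslant i$ and $i+2\leqslant j\leqslant n$, filling the unused positions with $0$. Set $A_{i,i+1}=E_{11}$ and
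\begin{equation*}
	H=\sum_{j=1}^njE_{jj},\qquad K=\sum_{i<j}\bigl(E_{i1}A_{ij}E_{1j}+E_{j1}A_{ij}^*E_{1i}\bigr).
\end{equation*}
Let $T$ have real part $H$ and imaginary part $K$. Then $C^*(T)$ contains each $E_{jj}$ and each $E_{j,j+1}=E_{jj}KE_{j+1,j+1}$. It therefore contains all the matrix units and all the $A_{ij}$. Thus $D_X,C_X,V_X\in C^*(T)$, and the lemma follows from \eqref{equ sparse}.
\end{proof}

\begin{lemma}\label{lem corner}
If $\M$ contains a uniformly irreducible finite set, then for every nonzero projection $E\in\M$ there is an operator that is uniformly irreducible in $E\M E$.
\end{lemma}

\begin{proof}
Let $\cS$ be uniformly irreducible in $\M$. Choose partial isometries $V_1=E,V_2,\ldots,V_r$ with $F_j=V_j^*V_j\leqslant E$ and $\sum_jV_jV_j^*=I$. We claim that
\begin{equation*}
	\cS_E=\{V_i^*XV_j\colon X\in\cS\cup\{I\},~1\leqslant i,j\leqslant r\}
\end{equation*}
is uniformly irreducible in $E\M E$. Suppose that projections $P_k\ne0,E$ in $E\M E$ asymptotically commute with $\cS_E$, and put $H_k=\sum_jV_jP_kV_j^*$. Then
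\begin{equation*}
	H_k^2=\sum_jV_jP_kF_jP_kV_j^*\approx H_k,
\end{equation*}
and for $X\in\cS$ we have
\begin{equation*}
	V_i^*[H_k,X]V_j=F_i[P_k,V_i^*XV_j]F_j\approx0.
\end{equation*}
Hence $H_k\approx Q_k$ for projections $Q_k\in\M$ that asymptotically commute with $\cS$. Since $EH_kE=P_k$, we have $\|H_k\|=\|I-H_k\|=1$. So $Q_k\ne0,I$ for large $k$, which is impossible. This proves the claim.

If $E\M E$ has property $\Gamma$, apply Lemma \ref{lem single} in $E\M E$ with $0<\varepsilon<\delta(\cS_E)$, and then Lemma \ref{lem distance}(2). Otherwise, apply Theorem \ref{thm SS} and Lemma \ref{lem distance}(1).
\end{proof}

The perturbation in the next lemma follows the pattern used for irreducible operators in \cite{FSW,SS}.

\begin{lemma}\label{lem spread}
If $\M$ contains a uniformly irreducible finite set, then the uniformly irreducible operators are norm dense in $\M$.
\end{lemma}

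\begin{proof}
Consider the operators $T=A+iB$, with $A$ and $B$ self-adjoint, for which there are nonzero projections $E_1,\ldots,E_r$ with sum $I$ such that
\begin{equation}\label{equ generic}
	A=\sum_{j=1}^ra_jE_j,\qquad E_jBE_j=b_jE_j,\qquad E_1BE_j\ne0\quad(j\geqslant2),
\end{equation}
where $a_j,b_j\in\mathbb R$ for $1\leqslant j\leqslant r$ and the $a_j$ are distinct. These operators are norm dense. Indeed, we may first perturb $A$ to have finite spectrum, and then perturb the compression of $B$ to each eigenspace of $A$ to have finite spectrum. Let the $E_j$ be the eigenprojections of these compressions, and move the numbers $a_j$ slightly to make them distinct. Finally, whenever $j\geqslant2$ and $E_1BE_j=0$, add $V+V^*$ to $B$ for a small nonzero $V\in E_1\M E_j$.

Let $T$ satisfy \eqref{equ generic}. By Lemma \ref{lem corner}, choose $T_j$ uniformly irreducible in $E_j\M E_j$, and put $S=T+s\sum_jT_j$. We take $s>0$ so small that the operators $a_jE_j+s\operatorname{Re}T_j$ have pairwise disjoint spectra in their corners. It suffices to show that every such $S$ is uniformly irreducible.

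The functional calculus of $\operatorname{Re}S$ gives $E_j\in C^*(S)$. By compressing $S$, we see that $C^*(S)$ also contains each $T_j$ and each $E_1BE_j$. Let projections $P_k$ asymptotically commute with $S$. Then $P_k\approx\sum_jE_jP_kE_j$, and $E_jP_kE_j\approx Q_{j,k}$ for projections $Q_{j,k}\leqslant E_j$ that asymptotically commute with $T_j$. For large $k$, we thus have $Q_{j,k}=c_{j,k}E_j$ with $c_{j,k}\in\{0,1\}$. Asymptotic commutation with $E_1BE_j$ gives
\begin{equation*}
	|c_{1,k}-c_{j,k}|\,\|E_1BE_j\|\longrightarrow0\qquad(j\geqslant2).
\end{equation*}
Hence $P_k\approx c_{1,k}I$, and $P_k\in\{0,I\}$ for large $k$.
\end{proof}

\begin{lemma}\label{lem nilpotent}
Let $\N$ be a separable type $\II_1$ factor containing a uniformly irreducible operator. Then $M_3(\N)$ contains a uniformly irreducible operator $T$ with $T^3=0$.
\end{lemma}

\begin{proof}
Adding scalars to the real and imaginary parts of the given operator, we obtain positive invertible operators $H,K$ such that $\{H,K\}$ is uniformly irreducible in $\N$. Let
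\begin{equation*}
	T=\begin{pmatrix}0&H&0\\0&0&K\\0&0&0\end{pmatrix}.
\end{equation*}
Since $0$ is isolated in the spectrum of $T^*T$, the polar part $(e_{12}+e_{23})\otimes I$ of $T$ belongs to $C^*(T)$. Hence $C^*(T)$ contains $M_3(\mathbb C)\otimes I$, $1\otimes H$, and $1\otimes K$. If projections $P_k$ asymptotically commute with $T$, then $P_k\approx1\otimes Q_k$ for projections $Q_k\in\N$ that asymptotically commute with $\{H,K\}$. Thus $P_k\in\{0,I\}$ for large $k$.
\end{proof}

\begin{theorem}\label{thm dichotomy}
The following conditions on $\M$ are equivalent:
\begin{enumerate}
\item[$(1)$] $\Red(\M)$ is norm dense in $\M$;
\item[$(2)$] the norm closure of $\Red(\M)$ has an interior point;
\item[$(3)$] every $T\in\M$ with $T^3=0$ is a norm limit of reducible operators;
\item[$(4)$] for all $X_1,\ldots,X_m\in\M$ and $\varepsilon>0$, there is a projection $P\ne0,I$ in $\M$ with $\|PX_j-X_jP\|<\varepsilon$ for $1\leqslant j\leqslant m$.
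\end{enumerate}
These conditions are invariant under amplification.
\end{theorem}

\begin{proof}
By Lemma \ref{lem distance}, the uniformly irreducible operators form the complement of the closure of $\Red(\M)$. So $(4)$ implies $(1)$, which clearly implies $(2)$ and $(3)$.

Suppose that $(4)$ fails, that is, $\M$ contains a uniformly irreducible finite set. Then $(2)$ fails by Lemma \ref{lem spread}. Writing $\M\cong M_3(E\M E)$ with $\tau(E)=1/3$, we see from Lemmas \ref{lem corner} and \ref{lem nilpotent} that $(3)$ fails.

The same two lemmas show that the failure of $(4)$ passes from $\M$ to every nonzero corner of every $M_{3^k}(\M)$, hence to every amplification of $\M$. Since $\M$ is an amplification of each of its amplifications, the last assertion follows.
\end{proof}

\section{An obstruction from spectral gap}\label{sec gap}

For a unital von Neumann subalgebra $\Q$ of $\M$, let $\mathbb E_\Q$ be the trace-preserving conditional expectation onto $\Q$. The \emph{normalizer} of $\Q$ is the group of unitary operators $U\in\M$ with $U\Q U^*=\Q$.

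\begin{definition}\label{def gap}
We call $\Q$ a \emph{gap commutant} if there are a finite set $\cS_0\subseteq\Q'\cap\M$ and $\kappa>0$ such that
\begin{equation}\label{equ gap}
	\|X-\mathbb E_\Q(X)\|_2\leqslant\kappa\max_{A\in\cS_0}\|[X,A]\|_2\qquad\text{for every }X\in\M.
\end{equation}
\end{definition}

Although \eqref{equ gap} involves only $\|\cdot\|_2$, testing it on the right $\Q$-module generated by a projection yields an operator norm estimate.

\begin{lemma}\label{lem gap}
Assume \eqref{equ gap}. Let $P\in\M$ be a projection, $H=\mathbb E_\Q(P)$, and $\eta=\max_{A\in\cS_0}\|[P,A]\|$. Then
\begin{equation*}
	\|H-H^2\|\leqslant\kappa^2\eta^2\qquad\text{and}\qquad\tau(P)\leqslant\bigl(\|H\|+2\kappa^2\eta^2\bigr)\tau(P).
\end{equation*}
\end{lemma}

\begin{proof}
Note that $\mathbb E_\Q((P-H)^2)=H-H^2\geqslant0$. For $Y\in\Q$ and $A\in\cS_0$, we have $\mathbb E_\Q(PY)=HY$ and $[PY,A]=[P,A]Y$. Applying \eqref{equ gap} to $PY$, we obtain
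\begin{equation*}
	\tau\bigl(Y^*(H-H^2)Y\bigr)=\|(P-H)Y\|_2^2\leqslant\kappa^2\eta^2\|Y\|_2^2.
\end{equation*}
Since $\Q$ acts faithfully on $L^2(\Q,\tau)$, the first inequality follows. Next,
\begin{equation*}
	\|[P,A]\|_2^2=\|PAP^\perp\|_2^2+\|P^\perp AP\|_2^2\leqslant2\eta^2\tau(P)\qquad(A\in\cS_0).
\end{equation*}
Applying \eqref{equ gap} to $P$ and using $\tau(H)=\tau(P)$, we get
\begin{equation*}
	\tau(P)=\tau(H^2)+\|P-H\|_2^2\leqslant\|H\|\tau(P)+2\kappa^2\eta^2\tau(P).\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{thm obstruction}
Suppose that $\M$ contains a gap commutant $\Q$ of type $\mathrm I$ whose normalizer acts ergodically on the center of $\Q$. Then $\Red(\M)$ is nowhere dense in $\M$.
\end{theorem}

\begin{proof}
Let $\mathcal Z$ be the center of $\Q$. The homogeneous summands of $\Q$ are invariant under the normalizer, so $\Q$ is of type $\mathrm I_n$ for a single finite $n$. Choose matrix units $\{E_{ij}\}_{i,j=1}^n$ in $\Q$ with $\sum_iE_{ii}=I$ and $\{E_{ij}\}'\cap\Q=\mathcal Z$.

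We next find one unitary operator $U$ in the normalizer that acts ergodically on $\mathcal Z$. By separability, the normalizer has a countable $\|\cdot\|_2$-dense subgroup $\Lambda$, and $\Lambda$ acts ergodically on $\mathcal Z$. The full group of this action contains an ergodic element. If $\mathcal Z$ is diffuse, this is a standard fact about ergodic probability measure preserving actions of countable groups; see \cite[Section 3]{Kechris}. Otherwise $\mathcal Z$ is finite dimensional, $\Lambda$ permutes its atoms transitively, and we take a cyclic permutation of the atoms. An element of the full group is given by operators $U_j\in\Lambda$ and projections $F_j\in\mathcal Z$ with $\sum_jF_j=\sum_jU_jF_jU_j^*=I$. It is implemented by the unitary operator $U=\sum_jU_jF_j$, which normalizes $\Q$.

Let $\cS_0$ and $\kappa$ be as in \eqref{equ gap}. By Theorem \ref{thm dichotomy}, it is enough to show that
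\begin{equation*}
	\cS=\cS_0\cup\{E_{ij}\}_{i,j=1}^n\cup\{U\}
\end{equation*}
is uniformly irreducible. Let projections $P_k$ asymptotically commute with $\cS$. Put $H_k=\mathbb E_\Q(P_k)$ and $\eta_k=\max_{A\in\cS_0}\|[P_k,A]\|$. The expectation $\mathbb E_\Q$ is a contractive $\Q$-bimodule map that commutes with conjugation by $U$. Hence $(H_k)$ asymptotically commutes with $U$ and with each $E_{ij}$. In particular,
\begin{equation*}
	H_k\approx\sum_{i=1}^nE_{i1}H_kE_{1i}\in\mathcal Z.
\end{equation*}
By Lemma \ref{lem gap}, $H_k^2\approx H_k$. Therefore $H_k\approx Z_k$ for projections $Z_k\in\mathcal Z$, and $UZ_kU^*\approx Z_k$. Two commuting projections at distance less than one are equal. So for large $k$ we have $UZ_kU^*=Z_k$, and then $Z_k\in\{0,I\}$ by ergodicity.

After replacing $P_k$ by $I-P_k$ whenever $Z_k=I$, we have $\|H_k\|\to0$. For large $k$ we then have $\|H_k\|+2\kappa^2\eta_k^2<1$, and the second inequality of Lemma \ref{lem gap} forces $P_k=0$. Thus $\cS$ is uniformly irreducible.
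\end{proof}

For a countable group $G$, let $L(G)$ be the von Neumann algebra generated by the left regular representation $\lambda$. It is a type $\II_1$ factor when $G$ is infinite and ICC, that is, when $G$ is nontrivial and its nontrivial conjugacy classes are infinite.

\begin{corollary}\label{cor group}
Let $G$ be a countably infinite ICC group and $N$ a virtually abelian normal subgroup. Suppose that the action of $C_G(N)$ on $G\setminus N$ by conjugation has no invariant mean. Then the reducible operators are nowhere dense in $L(G)$.
\end{corollary}

\begin{proof}
Let $\Q=L(N)$. If $N_0$ is an abelian subgroup of index $r$ in $N$, then $\Q$ embeds in $M_r(L(N_0))$, so $\Q$ is of type $\mathrm I$. Its normalizer contains $\lambda(G)$, which generates a factor, and hence acts ergodically on the center of $\Q$.

Let $\pi$ be the conjugation representation of $C_G(N)$ on $\ell^2(G\setminus N)$. Almost invariant unit vectors would give an invariant mean. So there are a finite set $F\subseteq C_G(N)$ and $\kappa>0$ such that
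\begin{equation*}
	\|\xi\|_2\leqslant\kappa\max_{g\in F}\|\pi(g)\xi-\xi\|_2\qquad(\xi\in\ell^2(G\setminus N)).
\end{equation*}
For $X\in L(G)$ and $\xi=X-\mathbb E_\Q(X)$, we have $\|\pi(g)\xi-\xi\|_2=\|[X,\lambda(g)]\|_2$. Thus \eqref{equ gap} holds with $\cS_0=\lambda(F)$, and Theorem \ref{thm obstruction} applies.
\end{proof}

The first factor with property $\Gamma$ that is not McDuff was found by Dixmier and Lance \cite{DL}. The following factor is of the same nature, in that its central sequences come from an abelian subalgebra.

\begin{theorem}\label{thm Gamma}
Let $G=\mathbb Z^2\rtimes\mathbb F_2$, where one free generator acts by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and the other acts trivially. Then $L(G)$ is a type $\II_1$ factor with property $\Gamma$ in which the reducible operators are nowhere dense.
\end{theorem}

\begin{proof}
Denote the two generators by $a$ and $b$, with $b$ acting trivially. Every nonzero vector in $\mathbb Z^2$ has an infinite orbit under $a$. Every element of $G\setminus\mathbb Z^2$ has nontrivial image in the ICC group $\mathbb F_2$. Hence $G$ is ICC.

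On $L(\mathbb Z^2)=L^\infty(\mathbb T^2)$, the unitary operator $\lambda(a)$ implements an ergodic toral automorphism. By the Rokhlin lemma, this automorphism has a tower of height $2k$ and of measure at least $1-1/k$. Let $P_k$ be the characteristic function of the lower half of the tower. Then $\tau(P_k)\to1/2$ and $\|[P_k,\lambda(a)]\|_2^2\leqslant1/k$, while $P_k$ commutes with $\lambda(b)$ and $L(\mathbb Z^2)$. Thus $(P_k)$ defines a nontrivial projection in $L(G)'\cap L(G)^\omega$, and $L(G)$ has property $\Gamma$.

The subgroup $K=\langle b,aba^{-1}\rangle$ of $\mathbb F_2$ is free of rank two and centralizes $\mathbb Z^2$. If an element of $K$ commutes with $g\in G\setminus\mathbb Z^2$, then it commutes with the nontrivial image of $g$ in $\mathbb F_2$. So $K$ acts on $G\setminus\mathbb Z^2$ with cyclic stabilizers. An action of a nonamenable group with amenable stabilizers has no invariant mean. The conclusion now follows from Corollary \ref{cor group} with $N=\mathbb Z^2$.
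\end{proof}

\section{Applications}\label{sec application}

\subsection{Repeated summands}

We say that $T\in\M$ has a \emph{repeated summand} if $W^*(T)'\cap\M$ contains a nonzero partial isometry $V$ with $V^2=0$. This means that $T$ has two orthogonal nonzero direct summands that are unitarily equivalent through a partial isometry in $\M$. The approximants constructed in Theorem \ref{thm dense} have this property.

We use the following local criterion of Marrakchi \cite{Marrakchi}: $\M$ is McDuff if, for every finite set $\cS\subseteq\M$ and every $\varepsilon>0$, there is $V\in\M$ with $V^2=0$ and $\|[V,X]\|_2<\varepsilon\|V\|_2$ for all $X\in\cS$.

\begin{theorem}\label{thm repeated}
The operators with a repeated summand are norm dense in $\M$ if and only if $\M$ is McDuff.
\end{theorem}

\begin{proof}
If $\M$ is McDuff, apply Proposition \ref{prop matrix} with $n=2$ and take $V=\theta(e_{12})$.

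Conversely, suppose that these operators are dense. They are reducible, so $\M$ has property $\Gamma$ by Theorem \ref{thm SS}. Let $\cS\subseteq\M$ be finite and $\varepsilon>0$. By Lemma \ref{lem single}, there are $T\in\M$ and noncommutative polynomials $p_X$ such that
\begin{equation*}
	\|X-p_X(T,T^*)\|<\varepsilon/2\qquad(X\in\cS).
\end{equation*}
These inequalities survive a small perturbation of $T$. We may therefore assume that $W^*(T)'\cap\M$ contains a nonzero partial isometry $V$ with $V^2=0$. Then
\begin{equation*}
	\|[V,X]\|_2=\|[V,X-p_X(T,T^*)]\|_2<\varepsilon\|V\|_2\qquad(X\in\cS),
\end{equation*}
and Marrakchi's criterion shows that $\M$ is McDuff.
\end{proof}

\subsection{Linear groups}

We need two known results. The first is due to Tucker-Drob \cite[Theorem 13]{TD}. Every countable linear group $G$ has an amenable normal subgroup $\mathcal I(G)$, its \emph{inner radical}, such that
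\begin{enumerate}
\item[(a)] $G/C_G(\mathcal I(G))$ is amenable;
\item[(b)] every conjugation invariant mean on $G$ gives mass one to $\mathcal I(G)$.
\end{enumerate}
The second is due to Szab\'o and Wouters \cite{SW}. If $\Q$ is a von Neumann algebra with separable predual and $\Q\cong\Q\mathbin{\bar\otimes}\R$, then every action $\alpha$ of a countable amenable group on $\Q$ is cocycle conjugate to $\alpha\otimes\mathrm{id}_\R$.

\begin{theorem}\label{thm linear}
Let $G$ be a countably infinite ICC group that is linear over some field. The following conditions are equivalent:
\begin{enumerate}
\item[$(1)$] the reducible operators are norm dense in $L(G)$;
\item[$(2)$] $L(G)$ is a McDuff factor;
\item[$(3)$] $G$ has a normal subgroup $N$ such that $N$ is not virtually abelian and $G/C_G(N)$ is amenable.
\end{enumerate}
If they fail, the reducible operators are nowhere dense in $L(G)$.
\end{theorem}

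\begin{proof}
The implication $(2)\Rightarrow(1)$ is contained in Theorem \ref{thm dense}, and the last assertion follows from Theorem \ref{thm dichotomy}.

$(1)\Rightarrow(3)$. Let $N=\mathcal I(G)$ and $C=C_G(N)$. Since $C$ is normal in $G$, the group $G/C$ acts by affine homeomorphisms on the compact convex set of $C$-invariant means on $G\setminus N$. If this set were nonempty, it would contain a fixed point by (a), contrary to (b). Hence there is no such mean. By $(1)$ and Corollary \ref{cor group}, $N$ is not virtually abelian. Together with (a), this gives $(3)$.

$(3)\Rightarrow(2)$. Let $N$ be as in $(3)$ and $\Q=L(N)$. The quotient of $N$ by its center embeds in $G/C_G(N)$, so $N$ is amenable and $\Q$ is injective. Since $N$ is not virtually abelian, $\Q$ is not of type $\mathrm I$, by \cite{Kaniuth}. The central projection of $\Q$ that supports its type $\mathrm I$ part commutes with $\lambda(G)$, and is therefore zero. Thus $\Q$ is injective of type $\II_1$, and $\Q\cong\Q\mathbin{\bar\otimes}\R$ by \cite{Connes-76}.

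Conjugation by $\lambda(G)$ induces an action $\alpha$ of the amenable group $G/C_G(N)$ on $\Q$. By the theorem of Szab\'o and Wouters, we can identify $\Q$ with $\Q\mathbin{\bar\otimes}\R$ so that each $\alpha_g$ becomes the composition of $\alpha_g\otimes\mathrm{id}_\R$ with an inner automorphism. Take a $\|\cdot\|_2$-central sequence of unital copies of $M_2(\mathbb C)$ in $I\otimes\R$. It is central in $\Q\mathbin{\bar\otimes}\R$ and fixed by $\alpha\otimes\mathrm{id}_\R$. The corresponding matrix units $E_{ij}^{(k)}\in\Q$ therefore satisfy
\begin{equation*}
	\|[\lambda(g),E_{ij}^{(k)}]\|_2=\|\alpha_g(E_{ij}^{(k)})-E_{ij}^{(k)}\|_2\longrightarrow0\qquad(g\in G).
\end{equation*}
Hence $L(G)'\cap L(G)^\omega$ contains $M_2(\mathbb C)$, and $L(G)$ is McDuff.
\end{proof}

\begin{remark}
The group in Theorem \ref{thm Gamma} embeds in $(\mathbb Z^2\rtimes\mathbb Z)\times\mathbb F_2$, hence in $\mathrm{SL}_5(\mathbb Z)$. So property $\Gamma$ cannot be added to the conditions of Theorem \ref{thm linear}. As noted in \cite{TD}, statements (a) and (b) hold for all countable groups with the minimal condition on centralizers, and Theorem \ref{thm linear} extends to these groups with the same proof.
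\end{remark}

\begin{thebibliography}{99}

\bibitem{Arveson} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{Connes-75} A. Connes, \emph{Outer conjugacy classes of automorphisms of factors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 383--419.

\bibitem{Connes-76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{Dixmier} J. Dixmier, \emph{Quelques propri\'et\'es des suites centrales dans les facteurs de type $\II_1$}, Invent. Math. \textbf{7} (1969), 215--225.

\bibitem{DL} J. Dixmier and E. C. Lance, \emph{Deux nouveaux facteurs de type $\II_1$}, Invent. Math. \textbf{7} (1969), 226--234.

\bibitem{DSSW} K. Dykema, A. Sinclair, R. Smith, and S. White, \emph{Generators of $\II_1$ factors}, Oper. Matrices \textbf{2} (2008), 555--582.

\bibitem{Elliott} G. A. Elliott, \emph{On the classification of $C^*$-algebras of real rank zero}, J. Reine Angew. Math. \textbf{443} (1993), 179--219.

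\bibitem{FJMS} J. Fang, C. Jiang, M. Ma, and R. Shi, \emph{A formal representation of shift structures in the hyperfinite type $\II_1$ factor}, arXiv:2610.22028.

\bibitem{FSW} J. Fang, R. Shi, and S. Wen, \emph{On irreducible operators in factor von Neumann algebras}, arXiv:1805.10936.

\bibitem{GP} L. Ge and S. Popa, \emph{On some decomposition properties for factors of type $\II_1$}, Duke Math. J. \textbf{94} (1998), 79--101.

\bibitem{HMS} D. Hadwin, M. Ma, and J. Shen, \emph{Voiculescu's theorem in properly infinite factors}, arXiv preprint, 2024.

\bibitem{Halmos-68} P. R. Halmos, \emph{Irreducible operators}, Michigan Math. J. \textbf{15} (1968), 215--223.

\bibitem{Halmos-70} P. R. Halmos, \emph{Ten problems in Hilbert space}, Bull. Amer. Math. Soc. \textbf{76} (1970), 887--933.

\bibitem{HW} S. Hua and S. White, \emph{Uniqueness for embeddings of nuclear $C^*$-algebras into type $\II_1$ factors}, arXiv:2601.08779.

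\bibitem{Kaniuth} E. Kaniuth, \emph{Der Typ der regul\"aren Darstellung diskreter Gruppen}, Math. Ann. \textbf{182} (1969), 334--339.

\bibitem{Kechris} A. S. Kechris, \emph{Global aspects of ergodic group actions}, Math. Surveys Monogr., vol. 160, Amer. Math. Soc., 2010.

\bibitem{KR} E. Kirchberg and M. R\o rdam, \emph{Central sequence $C^*$-algebras and tensorial absorption of the Jiang--Su algebra}, J. Reine Angew. Math. \textbf{695} (2014), 175--214.

\bibitem{MSYY} M. Ma, R. Shi, J. Yang, and S. Yang, \emph{Strongly reducible operators in factors}, arXiv preprint, November 2026.

\bibitem{Marrakchi} A. Marrakchi, \emph{Stability of products of equivalence relations}, Compos. Math. \textbf{154} (2018), 2005--2019; arXiv:1709.00357.

\bibitem{McDuff} D. McDuff, \emph{Central sequences and the hyperfinite factor}, Proc. London Math. Soc. (3) \textbf{21} (1970), 443--461.

\bibitem{Ozawa} N. Ozawa, \emph{The hyperfinite $\II_1$ factor is not quasidiagonal}, arXiv:2609.08892.

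\bibitem{Sato} Y. Sato, \emph{Discrete amenable group actions on von Neumann algebras and invariant nuclear $C^*$-subalgebras}, arXiv preprint, 2011.

\bibitem{SS} J. Shen and R. Shi, \emph{Reducible operators in non-$\Gamma$ type $\II_1$ factors}, arXiv:1907.00573.

\bibitem{SW} G. Szab\'o and L. Wouters, \emph{Dynamical McDuff-type properties for group actions on von Neumann algebras}, arXiv:2301.11748.

\bibitem{TD} R. D. Tucker-Drob, \emph{Invariant means and the structure of inner amenable groups}, Duke Math. J. \textbf{169} (2020), 2571--2628; arXiv:1407.7474.

\bibitem{Voiculescu-76} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

\end{thebibliography}

\end{document}
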